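\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\ud{{\mathrm d}}
\def\e{{\mathrm e}}
\DeclareMathOperator{\tr}{tr}
\newcommand\indd[1]{1_{\{#1\}}}

\numberwithin{equation}{section}

\title[Optimal stopping surfaces in any dimension]{Continuity of optimal stopping surfaces\\ for jump-diffusions in any dimension}
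\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that optimal stopping surfaces $(t,y)\mapsto x_*(t,y)$, $y\in\R^n$, of time-inhomogeneous jump-diffusions $(X,Y)$ are continuous in every dimension, without assuming that the surface is monotonic or that the value function is differentiable. Our main hypothesis concerns the data along lines in the $x$-direction, and for smooth data it cannot be weakened. For a class of processes with Lipschitz coefficients, which may be fully degenerate, we also show that the surface inherits the modulus of continuity of the value function.
\end{abstract}

\maketitle

\section{Introduction}

In many Markovian optimal stopping problems one should stop as soon as a coordinate $X$ of the state process falls below a threshold $x_*(t,Y)$, which depends on time and on the remaining coordinates $Y$. American options and sequential detection provide many examples (see \cite{PS}). Continuity of $x_*$ is usually the first property one needs. The threshold is often computed from a non-linear integral equation, and the uniqueness argument for such equations, which goes back to \cite{P05}, is set in a class of continuous functions. Regularity of the boundary also enters the study of the smoothness of the value function \cite{DP20}.

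Continuity was first understood for boundaries that depend on a single variable. We refer to \cite{LM} for the American put in L\'evy models, to \cite{DeA15} for one-dimensional diffusions, and to \cite{P19}, where discontinuities of the first kind are excluded for two-dimensional diffusions. The work closest to ours is that of Cai, De Angelis and Palczewski \cite{CDP}, who treat surfaces $x_*(t,y)$ with $y\in\R$. Let $v$ be the value function, $g$ the gain, $h$ the discounted drift of the gain and $\beta$ the diffusion coefficient of $Y$. They assume that $v-g$ is non-decreasing in $x$ and that $\partial_x(h/\beta)$ is positive. They also assume that $x_*$ is monotonic in $t$ and in $y$, that $v\in C^1$ solves its equation classically in the continuation set, and that the jump part of the generator maps $v-g$ to a continuous function with a suitable monotonicity. Higher dimensions are left open in \cite[Sec.~5]{CDP}, because the method would need continuity of second derivatives of $v$ up to the boundary.

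Our contribution has three parts. First, we prove continuity of $x_*$ for $y\in\R^n$ and every $n\ge1$ (Theorem \ref{thm:cont}). We need no monotonicity of the surface, no spatial smooth fit and no differentiability of the coefficients, and the jumps may have infinite variation. The condition on $h/\beta$ is imposed in each direction of $\R^n$. The continuity theorems of \cite{CDP} follow as special cases (Remark \ref{rem:CDP}). Second, we find an algebraic relation that the data must satisfy at any discontinuity (Theorem \ref{thm:struct}), and we show that for smooth data our conditions are the weakest possible ones of their type (Proposition \ref{prop:sharp}). Third, for two classes of processes with Lipschitz coefficients we obtain a modulus of continuity, with no ellipticity at all (Theorem \ref{thm:lip}). In particular, the surfaces of continuous processes considered in \cite{CDP} are locally Lipschitz when the data are Lipschitz.

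Our method starts from the fact that a discontinuity produces a segment in the $x$-direction inside the boundary. We blow up around that segment, magnifying $(t,y)$ much more than $x$. In the limit $x$ is a parameter, and we obtain an ordered family of solutions of obstacle problems with constant coefficients. Their behaviour at the origin is known from the work of Weiss \cite{W99} and of Caffarelli, Petrosyan and Shahgholian \cite{CPS}. The arguments for quadratic growth and non-degeneracy are adapted from the same theory (see also \cite{C98}). The main difficulty is compactness, since the operator may be degenerate and non-local. We obtain it from a minimax argument and a parabolic form of Allard's strong constancy lemma \cite{All}, proved with a weak-type estimate as in \cite{DPR}.

Higher regularity is known in more special situations. Lipschitz boundaries were obtained by Soner and Shreve \cite{SS} with PDE methods, and by De Angelis and Stabile \cite{DS} for continuous processes with a constant, possibly degenerate, diffusion matrix. Smooth boundaries were obtained in \cite{LS} for options on several assets. Recently blow-ups were used in \cite{JKO} to prove smoothness for the Heston put, where the operator is locally uniformly parabolic and $v-g$ is monotonic in every variable. Our proof of Theorem \ref{thm:lip} compares two solutions driven by the same noise, as in \cite{DS}. It localises the comparison in the manner of the classical arguments for cones of monotonicity \cite{Alt,C98}.

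Section \ref{sec:setting} describes the problem. Section \ref{sec:nondeg} treats the case in which $Y$ has a non-degenerate diffusion part, and Section \ref{sec:deg} the degenerate case. Section \ref{sec:last} lists what remains open.

\section{Setting}\label{sec:setting}

Let $Z=(X,Y)$ be a c\`adl\`ag strong Markov process with values in an open set $\cO\subset\R\times\R^n$. We write $z=(x,y)$ and $p=(t,z)$. The symbols $\nabla$ and $D^2$ refer to the space variables, and $B_R(p)$ is a closed Euclidean ball in time and space. The generator of $Z$ is $\cL=\cL^\circ+\cA$, where
\begin{align*}
\cL^\circ\phi&=\tr(aD^2\phi)+\alpha\cdot\nabla\phi,\\
\cA\phi(t,z)&=\int\big(\phi(t,z+\zeta)-\phi(t,z)-\indd{|\zeta|<1}\nabla\phi(t,z)\cdot\zeta\big)N(t,z,\ud\zeta).
\end{align*}
By this we mean that $Z$ is a semimartingale with drift $\alpha(s,Z_s)$, diffusion matrix $2a(s,Z_s)$ and jump compensator $N(s,Z_{s-},\ud\zeta)\ud s$. We denote by $\beta$ the $n\times n$ block of $a$ that corresponds to $Y$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

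Given $T\in(0,\infty]$ and Borel functions $r\ge0$ and $g$, the value function is
\[
v(t,z)=\sup_{t\le\tau\le T}\E_{t,z}\big[\e^{-\Lambda_\tau}g(\tau,Z_\tau)\big],\qquad \Lambda_s:=\int_t^s r(s',Z_{s'})\ud s',
\]
where $\tau$ ranges over stopping times. We set
\[
u:=v-g\ge0,\qquad \cC:=\{u>0\},\qquad \cS:=\{u=0\},
\]
and let $\tau_*$ be the entry time of $(s,Z_s)$ into $\cS$. As in \cite{CDP}, the problem is assumed to be well posed. That is, $v$ is finite, $\e^{-\Lambda_s}v(s,Z_s)$ is a right-continuous supermartingale, and this process is a martingale when stopped at $\tau_*$.

\subsection{Jumps driven by a Poisson measure}
The main example is the solution of
\begin{equation}\label{eq:SDE}
\ud Z_s=b(s,Z_s)\ud s+\sigma(s,Z_s)\ud W_s+\int\gamma(s,Z_{s-},w)\,\tilde\Pi(\ud s,\ud w).
\end{equation}
Here $W$ is a Brownian motion and $\Pi$ is a Poisson measure with intensity $\ud s\,\nu(\ud w)$. We assume that $|\gamma(t,z,w)|\le\bar\gamma(w)$ with $\int(\bar\gamma^2\wedge1)\ud\nu<\infty$, and $\tilde\Pi$ is $\Pi$ compensated on $\{\bar\gamma<1\}$. Then $2a=\sigma\sigma^\top$, the kernel $N(t,z,\cdot)$ is the image of $\nu$ under $\gamma(t,z,\cdot)$ with the origin removed, and $\alpha-b$ is bounded. Superscripts $X$ and $Y$ denote the corresponding rows of $b$, $\sigma$ and $\gamma$.

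\section{Continuity of the stopping boundary: the non-degenerate case}\label{sec:nondeg}

We work in a bounded open box $\cU=(t_d,t_u)\times(x_d,x_u)\times\mathcal Y\subset(0,T)\times\cO$. For $\rho\in(0,1)$ let $\chi_\rho(\zeta):=\min\{1,(2|\zeta|/\rho-1)^+\}$. This function vanishes for $|\zeta|\le\rho/2$ and equals one for $|\zeta|\ge\rho$.

\begin{assumption}\label{ass:main}
The following conditions hold.
\begin{itemize}
\item[(i)] {\em(The coefficients)} The functions $a,\alpha,r$ are bounded on $\cU$, and $\beta$ is continuous and positive definite on $\cU$.
\item[(ii)] {\em(The jumps)} We have $\sup_{\cU}\int(|\zeta|^2\wedge1)N(\cdot,\ud\zeta)<\infty$ and
\[
\omega(\rho):=\sup_{\cU}\int_{|\zeta|\le\rho}|\zeta|^2N(\cdot,\ud\zeta)\to0\quad\text{as }\rho\downarrow0.
\]
For each $\rho$ the function $J_\rho(t,z):=\int\chi_\rho(\zeta)u(t,z+\zeta)N(t,z,\ud\zeta)$ is finite and continuous on $\cU$.
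\item[(iii)] {\em(The gain function)} We have $g\in C^{1,2}(\cU)$, the function $\int\chi_\rho(\zeta)|g(t,z+\zeta)|N(t,z,\ud\zeta)$ is locally bounded on $\cU$ for each $\rho$, and $h:=(\partial_t+\cL-r)g$ is continuous on $\cU$.
\item[(iv)] {\em(The value function)} On $\cU$, the function $u$ is continuous and non-decreasing in $x$.
\end{itemize}
\end{assumption}

\begin{definition}\label{def:bd}
For $(t,y)\in(t_d,t_u)\times\mathcal Y$ let $x_*(t,y):=\sup\{x\in(x_d,x_u):u(t,x,y)=0\}$, with $\sup\varnothing=x_d$, and let
\[
I(t,y):=\Big\{x:\ \liminf_{(t',y')\to(t,y)}x_*(t',y')<x<x_*(t,y)\Big\}.
\]
\end{definition}

By (iv), we have $\cC\cap\cU=\{x>x_*(t,y)\}\cap\cU$ and $x_*$ is upper semicontinuous. Hence $x_*$ is continuous at $(t,y)$ if and only if $I(t,y)=\varnothing$. If $x\in I(t,y)$, then $u(t,x,y)=0$, while $u(t_j,x,y_j)>0$ along some sequence $(t_j,y_j)\to(t,y)$.

Condition (iii) allows us to apply Dynkin's formula to $g$ up to the exit time from a compact subset of $\cU$. Indeed, $g$ is the sum of a $C^{1,2}$ function with compact support and of a function which vanishes near that subset and so only sees the last jump. It follows that
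\begin{equation}\label{eq:M}
M_s:=\e^{-\Lambda_s}u(s,Z_s)+\int_t^s\e^{-\Lambda_{s'}}h(s',Z_{s'})\ud s',
\end{equation}
stopped at such an exit time, is a supermartingale. It is a martingale if it is also stopped at $\tau_*$. The next lemma is the form in which we use these facts. We set
\[
\cP:=\partial_t+\tr(\beta D_y^2),\qquad H_\rho:=h+J_\rho .
\]

\begin{lemma}\label{lem:visc}
Under Assumption \ref{ass:main}, for each $\rho\in(0,1)$ there is a constant $C_\rho$ with the following property. Let $p=(t,z)$ satisfy $B_{2\rho}(p)\subset\cU$, let $\phi$ be smooth with $\phi(p)=u(p)$, and put
\[
\cE_\rho\phi(p):=C_\rho\big(|\phi|+|\nabla\phi|+|\nabla\partial_x\phi|\big)(p)+\omega(\rho)\max_{|\zeta|\le\rho}|D^2\phi(t,z+\zeta)|.
\]
\begin{itemize}
\item[(a)] If $\phi\le u$ on $B_{2\rho}(p)$, then $\cP\phi(p)+H_\rho(p)\le\cE_\rho\phi(p)$.
\item[(b)] If $\phi\ge u$ on $B_{2\rho}(p)$ and $p\in\cC$, then $\cP\phi(p)+H_\rho(p)\ge-\cE_\rho\phi(p)$.
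\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\phi$ has compact support. Take $\eps<\rho/4$, with $B_\eps(p)\subset\cC$ in case (b), and let $\tau$ be the exit time of $(s,Z_s)$ from $B_\eps(p)$. Then $u(p)\ge\E_p[M_\tau]$, with equality in case (b). A jump with $\chi_\rho(\Delta Z_s)>0$ takes the process out of $B_\eps(p)$. Moreover, either $\chi_\rho(\Delta Z_\tau)=1$ or $(\tau,Z_\tau)\in B_{2\rho}(p)$. So in case (a)
\[
\e^{-\Lambda_\tau}u(\tau,Z_\tau)\ge\e^{-\Lambda_\tau}\phi(\tau,Z_\tau)+\sum_{t<s\le\tau}\e^{-\Lambda_s}\chi_\rho(\Delta Z_s)(u-\phi)(s,Z_s),
\]
and in case (b) the reverse inequality holds. We apply Dynkin's formula to $\phi$ and compensate the sum. This shows that $\E_p\int_t^\tau\e^{-\Lambda_s}\Upsilon(s,Z_s)\ud s$ is non-positive in case (a) and non-negative in case (b), where
\begin{align*}
\Upsilon:={}&(\partial_t+\cL^\circ-r)\phi+H_\rho+\int(1-\chi_\rho)\big(\phi(\cdot+\zeta)-\phi-\nabla\phi\cdot\zeta\big)N(\cdot,\ud\zeta)\\
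&-\int\chi_\rho\big(\phi+\indd{|\zeta|<1}\nabla\phi\cdot\zeta\big)N(\cdot,\ud\zeta).
\end{align*}
By (i) and (ii), we have $|\Upsilon-\cP\phi-H_\rho|\le\cE_\rho\phi$ on $B_\eps(p)$ for a suitable $C_\rho$. The functions $\cP\phi$, $H_\rho$ and $\cE_\rho\phi$ are continuous and $\tau>t$ a.s. Letting $\eps\to0$ gives both claims.
\end{proof}

On $\cS\cap\cU$ we define
\begin{equation}\label{eq:H}
H(t,z):=h(t,z)+\int u(t,z+\zeta)N(t,z,\ud\zeta),
\end{equation}
which is $h+\cA u$ when $u$ is differentiable. Taking $\phi=0$ in part (a) and using monotone convergence, we obtain
\begin{equation}\label{eq:Hrho}
-\infty<H_\rho(p)\uparrow H(p)\le0\quad\text{as }\rho\downarrow0,\qquad p\in\cS\cap\cU.
\end{equation}

We briefly discuss Assumption \ref{ass:main}. The full matrix $a$ may be singular, so $X$ may be a parameter, have bounded variation, or be perfectly correlated with $Y$. For \eqref{eq:SDE}, condition (ii) follows by dominated convergence if $\gamma$ is continuous in $(t,z)$ and $u$ is continuous and bounded on the set that can be reached from $\cU$ in one jump. Monotonicity of $u$ in $x$ is the usual way of proving that a threshold exists. It cannot be replaced by the mere existence of a threshold (Remark \ref{rem:mono}).

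We now state the main results of the paper. In both statements $(t_0,y_0)$ is fixed, and we write $H(x)$ and $\beta(x)$ for the values at $(t_0,x,y_0)$. We say that {\em smooth fit in time} holds at $(t_0,y_0)$ if
\[
u(t,x,y_0)=o(t-t_0)\quad\text{as }t\downarrow t_0,\qquad\text{for every }x\in(x_d,x_*(t_0,y_0)).
\]
This is the case if $u$ is differentiable in $t$. It is also the case if $u$ is non-increasing in $t$, as in time-homogeneous problems.

\begin{theorem}\label{thm:cont}
Let Assumption \ref{ass:main} hold. Suppose that on the interval $(x_d,x_*(t_0,y_0))$
\begin{itemize}
\item[(A)] the map $x\mapsto H(x)/\langle\beta(x)e,e\rangle$ is strictly increasing for every $e\in\R^n\setminus\{0\}$;
\item[(B)] either $x\mapsto H(x)$ is strictly increasing, or smooth fit in time holds at $(t_0,y_0)$.
\end{itemize}
Then $x_*$ is continuous at $(t_0,y_0)$.
\end{theorem}

If $\beta$ does not depend on $x$, conditions (A) and (B) just say that $H$ is strictly increasing. For \eqref{eq:SDE} it is often enough to check them with $h$ in place of $H$. Indeed, suppose that $u$ is non-decreasing in $x$ everywhere, that $x+\gamma^X$ is non-decreasing in $x$, that $\gamma^Y$ does not depend on $x$, and that $\beta$ is non-increasing in $x$. Then the integral in \eqref{eq:H} and its quotient by $\langle\beta e,e\rangle$ are non-decreasing in $x$ (compare \cite[Lem.~4.5]{CDP}).

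Theorem \ref{thm:cont} follows from a description of the data at an arbitrary discontinuity.

\begin{theorem}\label{thm:struct}
Let Assumption \ref{ass:main} hold and suppose that $I:=I(t_0,y_0)\ne\varnothing$. Then there are numbers $m(x)\ge0$ and symmetric matrices $A(x)\ge0$, both non-decreasing in $x\in I$, such that
\begin{equation}\label{eq:struct}
m(x)+\tr\big(\beta(x)A(x)\big)=-H(x),\qquad x\in I.
\end{equation}
If smooth fit in time holds at $(t_0,y_0)$, one can take $m\equiv0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Suppose that $I\ne\varnothing$. Since $I$ is open and $H\le0$, condition (A) gives $H<0$ on $I$. Take $x_1<x_2$ in $I$, let the subscript $i$ denote evaluation at $x_i$, and put $f_i:=-H(x_i)>0$. By (A), the matrix $\beta_2/f_2-\beta_1/f_1$ is positive definite. By (B), either $1/f_2>1/f_1$ or we may assume $m_1=0$. Since $(m_1,A_1)\ne(0,0)$, we obtain
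\[
1=\frac{m_2+\tr(\beta_2A_2)}{f_2}\ge\frac{m_1+\tr(\beta_2A_1)}{f_2}>\frac{m_1+\tr(\beta_1A_1)}{f_1}=1,
\]
which is a contradiction.
\end{proof}

The next three subsections prove Theorem \ref{thm:struct}. For a smooth function $\phi$ we write $\|\phi\|:=\sup(|\phi|+|\nabla\phi|+|D^2\phi|)$. Time derivatives do not enter this norm.

\subsection{A mean value inequality}
Let $\beta_0$ be a positive definite matrix. We write $\vt=(s,\eta)\in\R^{1+n}$ and $\cP_0:=\partial_s+\tr(\beta_0D^2_\eta)$. For $\kappa>0$ let
\[
G_\kappa(s,\eta):=\kappa\e^{-\kappa s}\mathsf p_s(\eta)\indd{s>0},
\]
where $\mathsf p_s$ is the centred Gaussian density with covariance $2s\beta_0$. Then $G_\kappa$ is a probability density and a fundamental solution of $1-\kappa^{-1}\cP_0^*$, where $\cP_0^*$ is the formal adjoint. For multi-indices $|j|\le2$, the operators $T_j\psi:=\partial^j_\eta(G_\kappa*\psi)$ satisfy
\begin{equation}\label{eq:weak}
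\big|\{|T_j\psi|>\eps\}\big|\le C\eps^{-1}\|\psi\|_{L^1},\qquad\psi\in L^1\cap L^2,\quad\eps>0,
\end{equation}
with $C=C(\kappa,\beta_0)$. For $|j|\le1$ this holds because the kernel is integrable. For $|j|=2$ it is the Calder\'on--Zygmund weak-type estimate for the parabolic metric \cite[Ch.~I, \S5]{Stein}. That estimate applies because $T_j$ is bounded on $L^2$ by Plancherel's theorem, and the $\eta$-gradient and the $s$-derivative of its kernel are bounded by $C(|s|^{1/2}+|\eta|)^{-n-3}$ and $C(|s|^{1/2}+|\eta|)^{-n-4}$, respectively.

\begin{lemma}\label{lem:mean}
There is a function $o_\kappa$, depending only on $\kappa$ and $\beta_0$, with $o_\kappa(\delta)\to0$ as $\delta\downarrow0$ and with the following property. Let $F\in C_c(\R^{1+n})$ satisfy $0\le F\le M$, and let $C_0,\delta>0$. Suppose that
\begin{equation}\label{eq:hypF}
\cP_0\phi(\vt)\ge-C_0-\delta\|\phi\|
\end{equation}
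whenever $\phi\in C_c^\infty(\R^{1+n})$ and $F-\phi$ has a global maximum at $\vt$. Then
\[
F(0)\le\int FG_\kappa\,\ud\vt+\frac{C_0}{\kappa}+Mo_\kappa(\delta).
\]
\end{lemma}

\begin{proof}
For a sub-probability measure $\mu$ on $\R^{1+n}$ and $\phi\in C_c^\infty$, set
\[
L_\mu(\phi):=\int(\phi-\kappa^{-1}\cP_0\phi)\ud\mu-\phi(0),\qquad
\Xi(\mu,\phi):=\int F\ud\mu-L_\mu(\phi)+\frac\delta\kappa\|\phi\|.
\]
Taking for $\mu$ the Dirac mass at a maximum point of $F-\phi$, we get $\max_\mu\Xi(\mu,\phi)\ge F(0)-C_0/\kappa$ from \eqref{eq:hypF}. Sub-probability measures form a vaguely compact convex set. The function $\Xi$ is affine and continuous in $\mu$, and convex in $\phi$. By the minimax theorem \cite{Fan}, $\max_\mu$ and $\inf_\phi$ can be interchanged. So there is one $\mu$ with $\Xi(\mu,\phi)\ge F(0)-C_0/\kappa$ for all $\phi$. Taking $\phi=0$, and then large positive and negative multiples of a given $\phi$, yields
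\begin{equation}\label{eq:mu}
F(0)\le\int F\ud\mu+\frac{C_0}\kappa,\qquad|L_\mu(\phi)|\le\frac\delta\kappa\|\phi\|.
\end{equation}

By the Hahn--Banach and Riesz theorems, there are signed measures $\nu_j$, of total variation at most $C\delta$, such that $(1-\kappa^{-1}\cP_0^*)(\mu-G_\kappa)=\sum_{|j|\le2}\partial_\eta^j\nu_j$. Let $\varrho$ be a smooth probability density with compact support, and put $D:=(\mu-G_\kappa)*\varrho$. The symbol of $1-\kappa^{-1}\cP_0^*$ has no zeros, so taking Fourier transforms gives $D=\sum_jT_j(\nu_j*\varrho)$. By \eqref{eq:weak}, the set $E:=\{|D|>\sqrt\delta\}$ has measure at most $C_1\sqrt\delta$, where $C_1$ does not depend on $\varrho$. Since $\mu\ge0$, we have $D^-\le G_\kappa*\varrho$. Since $\mu$ has mass at most one, we have $\int D\le0$. Therefore
\[
\int D^+\le\int D^-\le\int_EG_\kappa*\varrho+\int\min\{G_\kappa*\varrho,\sqrt\delta\}.
\]
Let $\varrho$ shrink to the Dirac mass at the origin, so that $G_\kappa*\varrho\to G_\kappa$ in $L^1$. We obtain $\int F\ud\mu-\int FG_\kappa=\lim\int FD\le Mo_\kappa(\delta)$, where
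\[
o_\kappa(\delta):=\sup_{|E|\le C_1\sqrt\delta}\int_EG_\kappa+\int\min\{G_\kappa,\sqrt\delta\}.
\]
This tends to zero with $\delta$, and \eqref{eq:mu} completes the proof.
\end{proof}

\subsection{Blow-up at a discontinuity}
Suppose that $I=I(t_0,y_0)\ne\varnothing$, and translate coordinates so that $(t_0,y_0)=(0,0)$. Fix $\bar x\in I$ and set $\bar p:=(0,\bar x,0)$ and $\beta_0:=\beta(\bar p)$. Choose $c_0\in(0,1)$ such that $[\bar x-c_0,\bar x+c_0]\subset I$ and
\[
\cB:=\{|t|\le c_0,\ |x-\bar x|\le c_0,\ |y|\le c_0\}\subset\cU.
\]
We use the weight $\Gamma(t,x,y):=|t|+|y|^2+((x-\bar x)^+)^4$ and the cylinders $Q_R:=\{|s|\le R^2,\ |\eta|\le R\}$.

\begin{proposition}\label{prop:blow}
Let $0<\eps_k\to0$, and let the sequence $\lambda_k\ge1$ be constant or tend to infinity. Suppose that $u\le\lambda_k(\eps_k^2+\Gamma)$ on $\cB$. Set $f:=-H(\bar p)/\lim\lambda_k\ge0$ and
\[
u_k(\vt,\xi):=\frac{u(\eps_k^2s,\ \bar x+\sqrt{\eps_k}\,\xi,\ \eps_k\eta)}{\lambda_k\eps_k^2},\qquad\vt=(s,\eta).
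\]
Then there are $\xi_0>1$, a subsequence and a continuous function $U\ge0$ on $\R^{1+n}$ such that
\begin{itemize}
\item[(a)] $u_k(\vt_k,\xi_k)\to U(\vt)$ whenever $(\vt_k,\xi_k)\to(\vt,\xi_0)$;
\item[(b)] $U(0)=0$, the derivatives $\partial_sU$ and $D^2U$ are locally integrable to every finite power, and $\cP_0U=f\indd{U>0}$ a.e.;
\item[(c)] $\max_{Q_R}U\ge fR^2/(4+4\tr\beta_0)$ for all $R>0$.
\end{itemize}
\end{proposition}

\begin{proof}
The rescaled copies of $\cB$ exhaust $\R^{2+n}$. On them $u_k$ is non-decreasing in $\xi$ and
\begin{equation}\label{eq:Psi}
0\le u_k\le\Psi:=2+s^2+|\eta|^2+\xi^4 .
\end{equation}

{\em Step 1 (Rescaled inequalities).} We claim that there are numbers $0<\delta_k\to0$ such that the following holds for every $K\ge1$ and all $k\ge k(K)$. Let $q=(\vt,\xi)$ with $|q|\le K$. Let $\phi$ be smooth, with $\|\phi\|$ computed on $B_{1/K}(q)$. If $q$ minimises $u_k-\phi$ over $B_{1/K}(q)$, then
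\begin{equation}\label{eq:min}
\cP_0\phi(q)\le f+\delta_k(1+\|\phi\|).
\end{equation}
If $q$ maximises $u_k-\phi$ over $B_{1/K}(q)$, then
\begin{equation}\label{eq:max}
\cP_0\phi(q)\ge f\indd{u_k(q)>0}-\delta_k(1+\|\phi\|).
\end{equation}

By a diagonal argument it is enough to treat a fixed $K$. We may assume $\phi(q)=u_k(q)$, because this changes $1+\|\phi\|$ by at most a factor depending on $K$. If $q$ is a maximum point and $u_k(q)=0$, then $\phi$ has a local minimum at $q$ and \eqref{eq:max} is clear. In the other cases take a cut-off function $0\le\chi\le1$, supported in $B_{1/K}(q)$ and equal to one near $q$. Put $\tilde\phi:=\chi\phi$ for a minimum and $\tilde\phi:=\chi\phi+(1-\chi)\Psi$ for a maximum. By \eqref{eq:Psi}, the function
\[
\Phi(t,x,y):=\lambda_k\eps_k^2\,\tilde\phi\big((t/\eps_k^2,\,y/\eps_k),\,(x-\bar x)/\sqrt{\eps_k}\big)
\]
lies below, respectively above, $u$ on all of $\cB$. It equals $u$ at the point $p$ that corresponds to $q$. At $p$ we have $\partial_t\Phi=\lambda_k\partial_s\phi(q)$, $D^2_y\Phi=\lambda_kD_\eta^2\phi(q)$ and
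\[
|\Phi|+|\nabla\Phi|+|\nabla\partial_x\Phi|\le C_K\lambda_k\sqrt{\eps_k}\,(1+\|\phi\|).
\]
Moreover, $|D^2\Phi|\le C_K\lambda_k(1+\|\phi\|)$ on $\cB$. Here we use that the term $\xi^4$ of $\Psi$ becomes $\lambda_k(x-\bar x)^4$ in the original variables.

For $\rho<c_0/4$ and large $k$ we apply Lemma \ref{lem:visc} to $\Phi$ and divide by $\lambda_k$. This gives \eqref{eq:min} and \eqref{eq:max} with $\delta_k$ replaced by
\[
\big|H_\rho(p)/\lambda_k+f\big|+C_K\big(|\beta(p)-\beta_0|+C_\rho\sqrt{\eps_k}+\omega(\rho)\big).
\]
As $k\to\infty$ we have $p\to\bar p$, uniformly in $|q|\le K$. So the upper limit of this expression is at most $|H_\rho(\bar p)-H(\bar p)|+C_K\omega(\rho)$. By \eqref{eq:Hrho} the latter tends to zero with $\rho$, which proves the claim.

{\em Step 2 (Convergence).} Along a subsequence, $u_k(\cdot,\xi)$ converges weakly-$*$ in $L^\infty_{\rm loc}$ to a function $U_\xi$, for every rational $\xi$. The family $U_\xi$ is non-decreasing in $\xi$. Choose $\xi_0>1$ at which the left and right limits of the monotone function $\xi\mapsto\int U_\xi\e^{-|\vt|^2}\ud\vt$ agree. Then $U_\xi$ converges a.e.\ to one and the same function $\tilde U$ as $\xi\to\xi_0$ from either side.

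Let $(\vt_k,\xi_k)\to(\vt_0,\xi_0)$, and let $M$ be the maximum of $\Psi$ on $B_5(\vt_0,\xi_0)$. Take rationals $\xi^-<\xi_0<\xi^+$ and $\ell\in(0,1)$ with $2\ell<|\xi^\pm-\xi_0|$. Put $\psi_k(\vt,\xi):=M|\vt|^2+M(\xi-\xi_k)^2/\ell^2$ and
\[
F_k(\vt):=\max_{|\xi-\xi_k|\le2}\big(u_k(\vt_k+\vt,\xi)-\psi_k(\vt,\xi)\big)^+\quad\text{for }|\vt|\le2,
\]
with $F_k:=0$ elsewhere. For large $k$, the expression in brackets can be positive only if $|\vt|<1$ and $|\xi-\xi_k|<\ell$. Hence $F_k$ is continuous, $0\le F_k\le M$, and
\[
F_k(0)\ge u_k(\vt_k,\xi_k),\qquad F_k(\vt)\le u_k(\vt_k+\vt,\xi^+)\indd{|\vt|\le1}.
\]

Suppose that $F_k-\phi$ has a global maximum at $\vt$. If $F_k(\vt)=0$, then $\phi$ has a minimum at $\vt$, so $\cP_0\phi(\vt)\ge0$. Otherwise let $\xi$ be a maximiser in the definition of $F_k(\vt)$. Then $(\vt,\xi)$ maximises $u_k(\vt_k+\cdot\,,\cdot)-\psi_k-\phi$ over the unit ball around it, and \eqref{eq:max} applies. In both cases \eqref{eq:hypF} holds for large $k$, with $\delta=\delta_k$ and
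\[
C_0:=2M(1+\tr\beta_0)+f+1.
\]
This constant does not depend on $\ell$, because $\cP_0$ contains no derivatives in $\xi$. Lemma \ref{lem:mean} and weak-$*$ convergence now give
\[
\limsup_ku_k(\vt_k,\xi_k)\le\int_{|\vt|\le1}U_{\xi^+}(\vt_0+\vt)G_\kappa(\vt)\ud\vt+\frac{C_0}\kappa .
\]
The same argument applied to $M-u_k$, with \eqref{eq:min} in place of \eqref{eq:max}, gives
\[
\liminf_ku_k(\vt_k,\xi_k)\ge\int_{|\vt|\le1}U_{\xi^-}(\vt_0+\vt)G_\kappa(\vt)\ud\vt-\frac{C_0}\kappa .
\]
Letting $\xi^\pm\to\xi_0$, we see that both limits lie within $C_0/\kappa$ of
\[
U^\kappa(\vt_0):=\int_{|\vt|\le1}\tilde U(\vt_0+\vt)G_\kappa(\vt)\ud\vt .
\]
The functions $U^\kappa$ are continuous, and $C_0$ is locally bounded in $\vt_0$. So $U^\kappa$ converges locally uniformly as $\kappa\to\infty$, and its limit $U$ satisfies (a).

{\em Step 3 (The limit equation).} Let $\phi$ be smooth, and suppose that $U-\phi$ has a strict maximum at $\vt_0$ over a closed ball $B$ centred at $\vt_0$. By (a), the maximisers of $u_k-\phi-\delta_k^{-1/2}(\xi-\xi_0)^2$ over $B\times[\xi_0-1,\xi_0+1]$ converge to $(\vt_0,\xi_0)$. The test function has norm $O(\delta_k^{-1/2})$, so \eqref{eq:max} gives $\cP_0\phi(\vt_0)\ge f\indd{U(\vt_0)>0}$. In the same way, $\cP_0\phi(\vt_0)\le f$ at a strict minimum.

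Thus $0\le\cP_0U\le f$ everywhere and $\cP_0U=f$ on $\{U>0\}$, in the viscosity sense. Since the coefficients are constant, the same holds in the sense of distributions. The interior $L^p$ estimates for the heat equation give the integrability in (b), and then $\cP_0U=0$ a.e.\ on $\{U=0\}$. Finally, $\bar x+\sqrt{\eps_k}\,\xi_0\in I$ for large $k$, so $u_k(0,\xi_0)=0$ and $U(0)=0$.

{\em Step 4 (Non-degeneracy).} Let $f>0$ and $c:=f/(4+4\tr\beta_0)$. Since $\bar x+\sqrt{\eps_k}\,\xi_0\in I$, we can choose $\vt_k=(s_k,\eta_k)\to0$ with $u_k(\vt_k,\xi_0)>0$. Put
\[
\phi_k:=c|\eta-\eta_k|^2+c(s-s_k)^2/R^2+\delta_k^{-1/2}(\xi-\xi_0)^2,
\]
and let $q_k$ maximise $u_k-\phi_k$ over $Q_R\times[\xi_0-1,\xi_0+1]$. The maximum is positive, so $u_k(q_k)>\phi_k(q_k)\ge0$. Hence $q_k\to(\vt,\xi_0)$ along a subsequence, for some $\vt\in Q_R$. We have $\cP_0\phi_k(q_k)\le f/2+o(1)$, so \eqref{eq:max} shows that $\vt$ is not an interior point of $Q_R$. Then $U(\vt)\ge\limsup\phi_k(q_k)\ge cR^2$.
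\end{proof}

We will twice use the following Liouville property. If $\cP_0U=0$ on $\R^{1+n}$, $U(0)=0$ and $0\le U\le C(1+|s|+|\eta|^2)$, then $U\equiv0$. Indeed, interior derivative estimates on large cylinders show that $U=ms+Q(\eta)$ with $Q$ a polynomial. Non-negativity forces $m=0$. Then $Q\ge0$ solves $\tr(\beta_0D^2Q)=0$, so it is constant.

\begin{lemma}\label{lem:growth}
There is a constant $C$ such that $u\le C\,\Gamma$ on $\cB$.
\end{lemma}

\begin{proof}
We have $u=0$ on $\cB\cap\{\Gamma=0\}$. If the claim fails, then
\[
\lambda_k:=\max\{u(p)/\Gamma(p):p\in\cB,\ \Gamma(p)\ge1/k\}\to\infty .
\]
Let $p_k$ be a maximiser and put $\eps_k^2:=\Gamma(p_k)=u(p_k)/\lambda_k$, so that $\eps_k\to0$. Then $u\le\lambda_k\Gamma$ where $\Gamma\ge\eps_k^2$. If $k$ is large and $\Gamma(p)<\eps_k^2$, we can increase the $x$-coordinate of $p$ within $\cB$ until $\Gamma=\eps_k^2$. Monotonicity then gives $u(p)\le\lambda_k\eps_k^2$.

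So Proposition \ref{prop:blow} applies with $f=0$, and $U\equiv0$ by the Liouville property. On the other hand, $p_k$ corresponds to a point $(\vt_k,\xi_k)$ with $\vt_k\in Q_1$, $\xi_k\le1<\xi_0$ and $u_k(\vt_k,\xi_k)=1$. Thus $u_k(\vt_k,\xi_0)\ge1$, which contradicts part (a) of the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:struct}}
We need the classification of blow-ups for the parabolic obstacle problem, which we state with time reversed. Homogeneity of the limits follows from the monotonicity formula of \cite[Thm.~3.1]{W99}, and the homogeneous solutions are listed in \cite[Lem.~6.3]{CPS}. See also \cite[Sec.~3]{LiM}.

\begin{theorem}[\cite{W99,CPS}]\label{thm:class}
Let $U$ be a continuous strong solution of $\partial_sU+\Delta U=\indd{U>0}$ for $s>0$, with $0\le U\le C(s+|\eta|^2)$. Let $V$ be a locally uniform limit of $R^{-2}U(R^2s,R\eta)$ along a sequence $R\downarrow0$. Then on $\{s\ge0\}$ one of the following holds: $V=0$; or $V=\frac12(\langle e,\eta\rangle^+)^2$ with $|e|=1$; or $V=ms+\frac12\langle A\eta,\eta\rangle$ with $m\ge0$, $A\ge0$ and $m+\tr A=1$.
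\end{theorem}

Take finitely many points $x_1<\dots<x_N<x'$ in $I$, and put $f_i:=-H(x_i)$ and $\beta_i:=\beta(x_i)$. By Lemma \ref{lem:growth}, Proposition \ref{prop:blow} applies at each $\bar x=x_i$, with any sequence $\eps_k\to0$ and with constant $\lambda_k$. Passing to successive subsequences and multiplying by these constants, we obtain limits
\[
U_i(s,\eta)=\lim_k\eps_k^{-2}u(\eps_k^2s,\ x_i+\sqrt{\eps_k}\,\xi_i,\ \eps_k\eta)
\]
along one common sequence. They satisfy (b) and (c) with $f_i$ and $\beta_i$ in place of $f$ and $\beta_0$. Monotonicity of $u$ and Lemma \ref{lem:growth} at $x'$ give
\[
0\le U_1\le\dots\le U_N\le\limsup_k\eps_k^{-2}u(\eps_k^2s,x',\eps_k\eta)\le C(|s|+|\eta|^2).
\]
Under smooth fit in time, the same chain of inequalities gives $U_i(s,0)=0$ for $s>0$.

By interior $L^p$ estimates, along a common sequence $R\downarrow0$ the functions $R^{-2}U_i(R^2s,R\eta)$ converge locally uniformly on $\R^{1+n}$ to limits $V_1\le\dots\le V_N$. We claim that for $s\ge0$
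\begin{equation}\label{eq:sym}
\max\{V_i(s,\eta),V_i(s,-\eta)\}=m_is+\tfrac12\langle A_i\eta,\eta\rangle,\qquad m_i+\tr(\beta_iA_i)=f_i,
\end{equation}
for some $m_i\ge0$ and $A_i\ge0$. If $f_i=0$, then $U_i\equiv0$ by the Liouville property, and the claim is clear.

Let $f_i>0$. The function $V_i$ has quadratic growth and satisfies $\partial_sV_i+\tr(\beta_iD^2V_i)\ge0$. If it vanished on $\{s\ge0\}$, it would vanish everywhere by the maximum principle, contrary to (c). We apply Theorem \ref{thm:class} to $f_i^{-1}U_i(s,\beta_i^{1/2}\eta)$. On $\{s\ge0\}$, either $V_i$ is a polynomial as in \eqref{eq:sym}, or $V_i=\frac12(\langle e,\eta\rangle^+)^2$ with $\langle\beta_ie,e\rangle=f_i$. In the second case \eqref{eq:sym} holds with $m_i=0$ and $A_i=ee^\top$. This proves the claim.

The left-hand side of \eqref{eq:sym} is non-decreasing in $i$, and hence so are $m_i$ and $A_i$. Under smooth fit in time, $m_i=V_i(1,0)=0$. This proves the theorem on every finite subset of $I$. For each $x$, the pairs $m\ge0$, $A\ge0$ that satisfy \eqref{eq:struct} form a compact set, and the order constraints are closed. Tychonoff's theorem therefore gives the result on all of $I$. \qed

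\subsection{Optimality of the conditions and comparison with earlier results}
We first show that, for smooth data, no weaker condition on $\beta$ and $H$ along the line $\{t=t_0,\ y=y_0\}$ implies continuity.

\begin{proposition}\label{prop:sharp}
Let $\beta>0$ and $H<0$ be $C^2$ functions of $x$ on an interval. Suppose that {\rm(A)} fails, or that $H$ is not strictly increasing. Then there is a problem with $\cA=0$ which satisfies Assumption \ref{ass:main}, has these functions $\beta$ and $H$ on a subinterval, and has a discontinuous boundary. If {\rm(A)} fails, one can also arrange that $v\in C^1(\cU)$.
\end{proposition}

\begin{proof}
A $C^1$ function that is not strictly increasing is non-increasing on some interval $[x_d,x_u]$. Take $x_d<x_1<x_2<x_u$ and a smooth non-decreasing function $\varphi$ that vanishes exactly on $[x_1,x_2]$. Let $X$ be constant, $\ud Y_s=\sqrt{2\beta(X)}\,\ud W_s$, $r=0$ and $T=2$. Let $\cU=(\frac12,\frac32)\times(x_d,x_u)\times(-1,1)^n$.

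Suppose that $H/\langle\beta e,e\rangle$ is non-increasing. Put $c:=-H/(2\langle\beta e,e\rangle)$ and $\psi:=\langle e,y\rangle+\varphi(x)$. Define $g:=-c\psi^2$ for $t<T$ and $g:=-c(\psi^-)^2$ for $t=T$. The function $-c(\psi^-)^2$ dominates $g$. It is concave in $y$, so it is a supermartingale along $Z$. It stays constant until $\psi\le0$ or $t=T$, and at that time it equals $g$. Hence it is the value function. On $\cU$ we have $h=H$, and $u=c(\psi^+)^2$ is non-decreasing in $x$. Clearly $I(1,0)=(x_1,x_2)$.

Suppose instead that $H$ is non-increasing. Put $c:=-H$ and $\psi:=t-1+\varphi(x)$. Define $g:=-c\psi$ for $t<T$ and $g:=c\psi^-$ for $t=T$. The function $c\psi^-$ is non-increasing in time, and the same argument gives $v=c\psi^-$. On $\cU$ we have $h=H$ and $u=c\psi^+$, and again $I(1,0)=(x_1,x_2)$.
\end{proof}

\begin{remark}\label{rem:mono}
In the first example, take $n=1$, $\beta=e=1$ and any $c>0$ with $c'<0$. Then $\partial_xH>0$, $v\in C^1(\cU)$, and $\cC$ is the region above a monotonic boundary which has a jump. So the monotonicity of $u$ in Assumption \ref{ass:main}{\rm(iv)} cannot be replaced by the existence of a threshold. In particular, the two properties are not equivalent, contrary to a comment in \cite[Sec.~3]{CDP}. The theorems of that paper assume both and are not affected.
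\end{remark}

In \cite{CDP} the operator $\cA$ is an arbitrary linear map, and $u$ is assumed to be a classical solution. The next lemma covers that setting.

\begin{lemma}\label{lem:classical}
Let {\rm(i)} and {\rm(iv)} of Assumption \ref{ass:main} hold. Suppose that $u\in C^1(\cU)\cap C^{1,2}(\cC\cap\cU)$ and that $(\partial_t+\cL^\circ-r)u=-H$ on $\cC\cap\cU$, for some $H\in C(\cU)$. Then Theorems \ref{thm:cont} and \ref{thm:struct} hold with this function $H$.
\end{lemma}

\begin{proof}
The proofs above use (ii) and (iii) only through Lemma \ref{lem:visc}, \eqref{eq:Hrho} and the continuity of $H_\rho$. They involve $H$ only on $\partial\cC$. Let $\hat H:=H$ on $\cC$ and $\hat H:=\min\{H,0\}$ on $\cS$. It is enough to show that $H\le0$ on $\partial\cC\cap\cU$, so that $\hat H$ is continuous, and that Lemma \ref{lem:visc} holds with $\omega=0$ and $H_\rho=\hat H$. At points of $\cC$ the conclusion of that lemma is immediate. Note that all first derivatives of $u$ vanish on $\cS\cap\cU$.

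Let $p\in\partial\cC\cap\cU$ and $\eps>0$. For $p'\in\cC$ close to $p$, let $p''$ minimise $u+\eps|\cdot-p'|^2$ over a small ball around $p$. Since $\eps|p''-p'|^2\le u(p')$, we have $p''\to p$ as $p'\to p$. If $p''\in\cS$, the first-order condition gives $p''=p'$, which is impossible. So $p''\in\cC$, and the equation gives $H(p'')\le C\eps+o(1)$. Hence $H(p)\le0$.

It remains to prove part (a) of Lemma \ref{lem:visc} at $p\in\cS$, which we take as the origin. The second-order Taylor polynomial of $\phi$ in $(t,z)$ is then a quadratic form. Subtract $\eps|\cdot|^2$ from it and call the result $Q$, so that $u-Q$ has a strict local minimum at the origin. If $Q\le0$, then $\cP Q(0)+\hat H(0)\le0$. Otherwise pick a vector $e$ with $Q(e)>0$. For small $\ell>0$, the function $u-Q(\cdot+\ell e)$ has a negative local minimum at a point $p_\ell$, and $p_\ell\to0$ as $\ell\to0$. If $p_\ell\in\cS$, then $p_\ell+\ell e$ is a critical point of $Q$. There $Q$ vanishes, so the minimum is zero, a contradiction. Thus $p_\ell\in\cC$ and (a) holds at $p_\ell$. We conclude by letting $\ell\to0$ and then $\eps\to0$.
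\end{proof}

\begin{remark}\label{rem:CDP}
Under the hypotheses of \cite[Thms.~3.4 and 4.2]{CDP} we have $n=1$, and Lemma \ref{lem:classical} applies on every smaller box with $H=h+\cA u$. The assumed signs of $\partial_x(h/\beta)$ and $\partial_x(\cA u/\beta)$ give {\rm(A)}, and $v\in C^1$ gives {\rm(B)}. So both theorems follow from Theorem \ref{thm:cont}, and their assumption that $x_*$ is monotonic is not needed.
\end{remark}

\section{Continuity of the stopping boundary: the degenerate case}\label{sec:deg}

We now drop all ellipticity and ask for Lipschitz coefficients instead. We assume that $Z$ solves \eqref{eq:SDE} up to and including its exit time from $\cU$. We write $\theta=(t,y)$ and denote points by $(\theta,x)$.

\begin{assumption}\label{ass:deg}
Assumption \ref{ass:main}{\rm(iii)} holds, together with the following conditions.
\begin{itemize}
\item[(i)] {\em(The coefficients)} The functions $b,\sigma,r,h$ are Lipschitz on $\cU$. Moreover, $|\gamma(p,w)-\gamma(p',w)|\le C(\bar\gamma(w)\wedge1)|p-p'|$ for $p,p'\in\cU$.
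\item[(ii)] {\em(The value function)} There is a box $\cV\supset\cU$, possibly unbounded, which contains all points that can be reached from $\cU$ in one jump. On $\cV$ the function $u$ is non-decreasing in $x$ and has a concave modulus of continuity $\varpi$, with $\varpi(d)\ge d$.
\item[(iii)] {\em(The structure)} For some $\delta>0$, one of the following holds on $\cU$:
\begin{itemize}
\item[(a)] $b^Y$, $\sigma^Y$ and $\gamma^Y$ do not depend on $x$, the map $x\mapsto x+\gamma^X$ is non-decreasing, and $\partial_xh\ge\delta$ a.e.;
\item[(b)] $\gamma=0$, $u\in C^1(\cU)$, and there is a Lipschitz function $\lambda$ with $\inf\lambda>0$ such that $\sigma^Y/\sqrt\lambda$ does not depend on $x$ and $\partial_x(h/\lambda)\ge\delta$ a.e.
\end{itemize}
\end{itemize}
\end{assumption}

Case (a) allows pure jump processes and state-dependent volatilities. Case (b) contains the continuous setting of \cite{CDP} when $\alpha$, $r$, $h$ and the two volatilities are Lipschitz. There $n=1$, we may take $\sigma^Y=(\sqrt{2\beta},0)$, and $\lambda=\beta$.

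\begin{theorem}\label{thm:lip}
Let Assumption \ref{ass:deg} hold, and let $x_d<x_*(\theta_0)<x_u$. Then there is a constant $L$ such that
\[
|x_*(\theta)-x_*(\theta')|\le L\,\varpi(|\theta-\theta'|)
\]
for all $\theta,\theta'$ near $\theta_0$. In particular, $x_*$ is Lipschitz near $\theta_0$ in case {\rm(b)}, and also in case {\rm(a)} if $u$ is Lipschitz on $\cV$.
\end{theorem}

\begin{proof}
In case (b) we may shrink $\cU$ and take $\cV=\cU$, so that $u$ is Lipschitz on $\cV$. Let $p_0:=(\theta_0,x_*(\theta_0))$. We will find $R,L>0$ such that
\begin{equation}\label{eq:cone}
u(\theta,x)\le u(\theta',x+\ell),\qquad\text{where }d:=|\theta-\theta'|,\quad\ell:=L\varpi(d),
\end{equation}
whenever $(\theta,x)\in B_R(p_0)$ and $\ell\le R/4$. This is enough. Taking $\theta'=\theta_0$ and $x<x_*(\theta_0)$ shows that $x_*$ is lower semicontinuous, and hence continuous, at $\theta_0$. Then, letting $x\downarrow x_*(\theta)$ in \eqref{eq:cone} gives $x_*(\theta')\le x_*(\theta)+\ell$ for $\theta,\theta'$ near $\theta_0$.

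{\em Step 1 (Coupling).} We regard $P=(\Theta,X)$, where $\Theta$ consists of time and $Y$, as a time-homogeneous process. In case (b) we run it with the clock $\int\lambda(P_s)\ud s$. This divides its drift and the functions $r$ and $h$ by $\lambda$, and it divides $\sigma$ by $\sqrt\lambda$. The martingale properties of \eqref{eq:M} are preserved, by optional sampling. We keep the same symbols for the new data. In both cases, then, $\partial_xh\ge\delta$ and the diffusion and jump coefficients of $\Theta$ do not depend on $x$. In case (a) the drift of $\Theta$ does not depend on $x$ either.

Take $R\le1$ with $B_{3R}(p_0)\subset\cU$. Assume that $L\ge1$ and $d>0$, so that $0<d\le\ell$. Let $P$ and $P'$ be the solutions started from $p=(\theta,x)$ and $p'=(\theta',x+\ell)$ and driven by the same noise. By uniqueness, each of them is Markov in the filtration of the noise and has the martingale properties of \eqref{eq:M} in that filtration. Put $D:=X'-X$, $\Delta:=\Theta'-\Theta$ and
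\[
V_s:=\frac{|P_s-p|^2}{R^2}+\frac{4(D_s-\ell)^2}{\ell^2}+\frac{|\Delta_s-\Delta_0|^2}{d^2}.
\]
Let $\tau_1$ be the first time at which $\Pi$ has an atom in $\{\bar\gamma\ge1\}$, and let $\tau_2$ be the first time at which $V\ge1$. Let $\tau_*$ be the entry time of $P$ into $\cS$, and set $\tau:=\tau_1\wedge\tau_2\wedge\tau_*$. Before $\tau$ we have
\begin{equation}\label{eq:before}
\ell/2\le D\le3\ell/2,\qquad|\Delta|\le2d,\qquad P,P'\in B_{3R}(p_0).
\end{equation}
Below, $c$ and $C$ are positive constants that do not depend on $R$, $\ell$ or $d$. The time coordinate of $P$ increases at a rate bounded away from zero, so $\tau\le C$.

{\em Step 2 (Exit probability).} Before $\tau$, all coefficients at $P'$ and at $P$ differ by at most $C\ell$, with the extra factor $\bar\gamma\wedge1$ for $\gamma$. For those coefficients that do not depend on $x$, the bound improves to $Cd$. We apply It\^o's formula to the quadratic function $V$, omitting the jump at $\tau_1$. The drift is at most $K$, where
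\[
K:=CR^{-2}\ \text{ in case (a)},\qquad K:=C(R^{-2}+\ell/d)\ \text{ in case (b)}.
\]
Since $V_0=0$, it follows that $\P(\tau=\tau_2<\tau_1)\le K\E[\tau]$. Also, $\P(\tau=\tau_1)=\nu(\bar\gamma\ge1)\E[\tau]$. After increasing $C$ we obtain
\begin{equation}\label{eq:exit}
\P(\tau=\tau_1\wedge\tau_2)\le K\E[\tau].
\end{equation}

{\em Step 3 (Comparison).} Let $\Lambda'_s:=\int_0^sr(P'_{s'})\ud s'$. We use the supermartingale \eqref{eq:M} for $P'$. For $P$ we integrate $\e^{\Lambda-\Lambda'}$ against the martingale \eqref{eq:M}. Subtracting the two relations gives
\begin{align*}
u(p')-u(p)\ge{}&\E\int_0^\tau\e^{-\Lambda'_s}\Big(h(P'_s)-h(P_s)-\big(r(P'_s)-r(P_s)\big)u(P_s)\Big)\ud s\\
&+\E\big[\e^{-\Lambda'_\tau}\big(u(P'_\tau)-u(P_\tau)\big)\big].
\end{align*}
By \eqref{eq:before}, the large bracket is at least $\delta\ell/2-Cd-C\ell\max_{B_{3R}(p_0)}u$. Since $u(p_0)=0$, the first term is at least $(c\ell-Cd)\E[\tau]$ for all small $R$.

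If $\tau<\tau_1\wedge\tau_2$, then $u(P_\tau)=0\le u(P'_\tau)$. Suppose that $\tau=\tau_1\wedge\tau_2$. In case (a), \eqref{eq:before} and the assumptions on $\gamma$ give $|\Delta_\tau|\le Cd$ and $D_\tau\ge-Cd$, even if there is a jump at $\tau$. By Assumption \ref{ass:deg}(ii), $u(P'_\tau)-u(P_\tau)\ge-C\varpi(d)$. Together with \eqref{eq:exit} this yields
\[
u(p')-u(p)\ge\big(c\ell-Cd-CR^{-2}\varpi(d)\big)\E[\tau].
\]
The right-hand side is non-negative if $L$ is large.

In case (b) the paths are continuous, so \eqref{eq:before} holds at $\tau$. Hence $u(P'_\tau)-u(P_\tau)\ge-2d\,\eps_R$, where $\eps_R$ is the maximum of $|\nabla_\theta u|$ on $B_{3R}(p_0)$. Therefore
\[
u(p')-u(p)\ge\big(c\ell-Cd-C\eps_R(dR^{-2}+\ell)\big)\E[\tau].
\]
Since $u\in C^1$ has a minimum at $p_0$, we have $\eps_R\to0$ as $R\to0$. We choose $R$ so that $C\eps_R\le c/2$, and then take $L$ large. This proves \eqref{eq:cone} in both cases.
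\end{proof}

\begin{remark}
In case {\rm(a)} one cannot allow $b^Y$ to depend on $x$. Let $n=1$, let $X$ be constant and let $\ud Y_s=b^Y(X)\ud s$, with $b^Y>0$ and $\partial_xb^Y\le-\delta$. Repeat the second example in the proof of Proposition \ref{prop:sharp} with $c=1$ and $\psi=y+\varphi(x)$. Then $u=\psi^+$ is Lipschitz and $\partial_xh\ge\delta$, but $x_*$ jumps at $y=0$.
\end{remark}

\section{Concluding remarks}\label{sec:last}

Theorem \ref{thm:cont} settles the question about higher dimensions raised in \cite[Sec.~5]{CDP}, and it does so without any information on second derivatives of $v$. The argument of Section \ref{sec:nondeg} uses the dynamics only inside $\cU$. It therefore also applies in the presence of reflection, running maxima or other additive functionals, provided that they do not act on $\cU$.

Two questions remain open. The first is quantitative. For $n\ge2$ and a general matrix $\beta$ depending on $x$, we prove continuity but no rate. We do not know whether $x_*$ is locally Lipschitz when the data are Lipschitz and the monotonicity conditions hold with derivatives bounded away from zero. The second concerns the borderline case, for instance when neither $H$ nor $\beta$ depends on $x$. By Proposition \ref{prop:sharp}, continuity cannot then be deduced from $\beta$ and $H$ along the line alone. Further information is needed, such as the ellipticity in $x$ and the strict monotonicity of $u$ that are used in \cite{JKO}.

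\begin{thebibliography}{99}

\bibitem{All} W.K.~Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, {\em Proc. Sympos. Pure Math.} 44 (1986), 1--28.

\bibitem{Alt} H.W.~Alt, The fluid flow through porous media. Regularity of the free surface, {\em Manuscripta Math.} 21 (1977), 255--272.

\bibitem{C98} L.A.~Caffarelli, The obstacle problem revisited, {\em J. Fourier Anal. Appl.} 4 (1998), 383--402.

\bibitem{CPS} L.A.~Caffarelli, A.~Petrosyan and H.~Shahgholian, Regularity of a free boundary in parabolic potential theory, {\em J. Amer. Math. Soc.} 17 (2004), 827--869.

\bibitem{CDP} C.~Cai, T.~De Angelis and J.~Palczewski, On the continuity of optimal stopping surfaces for jump-diffusions, arXiv:2109.10810. Statement numbers refer to the arXiv version.

\bibitem{DeA15} T.~De Angelis, A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions, {\em SIAM J. Control Optim.} 53 (2015), 167--184.

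\bibitem{DP20} T.~De Angelis and G.~Peskir, Global $C^1$ regularity of the value function in optimal stopping problems, {\em Ann. Appl. Probab.} 30 (2020), 1007--1031.

\bibitem{DS} T.~De Angelis and G.~Stabile, On Lipschitz continuous optimal stopping boundaries, {\em SIAM J. Control Optim.} 57 (2019), 402--436.

\bibitem{DPR} G.~De Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, {\em Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{Fan} K.~Fan, Minimax theorems, {\em Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{JKO} J.~Jeon, T.~Kim and J.~Oh, Interior smoothness and zero-variance geometry for finite-maturity Heston American puts, arXiv:2610.20000.

\bibitem{LM} D.~Lamberton and M.~Mikou, The critical price for the American put in an exponential L\'evy model, {\em Finance Stoch.} 12 (2008), 561--581.

\bibitem{LS} P.~Laurence and S.~Salsa, Regularity of the free boundary of an American option on several assets, {\em Comm. Pure Appl. Math.} 62 (2009), 969--994.

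\bibitem{LiM} E.~Lindgren and R.~Monneau, Pointwise regularity of the free boundary for the parabolic obstacle problem, arXiv:1305.7349.

\bibitem{P05} G.~Peskir, On the American option problem, {\em Math. Finance} 15 (2005), 169--181.

\bibitem{P19} G.~Peskir, Continuity of the optimal stopping boundary for two-dimensional diffusions, {\em Ann. Appl. Probab.} 29 (2019), 505--530.

\bibitem{PS} G.~Peskir and A.~Shiryaev, {\em Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, 2006.

\bibitem{SS} H.M.~Soner and S.E.~Shreve, A free boundary problem related to singular stochastic control: the parabolic case, {\em Comm. Partial Differential Equations} 16 (1991), 373--424.

\bibitem{Stein} E.M.~Stein, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{W99} G.S.~Weiss, Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems, {\em SIAM J. Math. Anal.} 30 (1999), 623--644.

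\end{thebibliography}

\end{document}
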